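\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cl}{Claim}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\widehat{\mathbb{R}^n}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{The Gehring--Palka problem for domains in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasiconformal homogeneity, Teichm\"uller's problem, Gromov hyperbolic domains, Reifenberg flat sets}

\begin{abstract}
A domain is $K$-quasiconformally homogeneous if any of its points can be sent to any other by a $K$-quasiconformal self-map. Kwakkel and Markovic, answering a question of Gehring and Palka, showed that for $K$ close to $1$ a plane domain of this kind is conformally homogeneous. We settle the corresponding problem in every dimension $n\ge3$. If $K\le K_0(n)$, then a homeomorphism of the $n$-sphere carries the domain onto one of the $n+2$ M\"obius homogeneous domains. Seen from any point of the domain, the boundary lies within $C(K-1)$ of a round sphere, and its Hausdorff dimension is within $C(K-1)^2$ of an integer. Both orders are sharp, and the homeomorphism cannot in general be quasiconformal.
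\end{abstract}

\maketitle

\section{Introduction and main results}

Teichm\"uller's problem \cite{T} asks how far a $K$-quasiconformal self-map of a domain can move a point while fixing the boundary. Vuorinen and Zhang \cite{VZ} studied it for several classes of domains in $\R^n$, and Zhou and Rasila \cite{ZR} for Gromov hyperbolic domains. Both papers name the homogeneity of domains as an application, and \cite{ZR} singles out the behavior of the estimates as $K\to1$ as the matter of main interest. This paper determines what homogeneity means for a domain in space when $K$ is close to $1$.

Following Gehring and Palka \cite{GP}, a domain $D\subset\Sp=\R^n\cup\{\infty\}$ is \emph{$K$-quasiconformally homogeneous} if for all $x,y\in D$ there is a $K$-quasiconformal homeomorphism $f:D\to D$ with $f(x)=y$. These maps need not form a group or extend to the boundary. For large $K$ there are many examples, such as complements of limit sets of Schottky groups \cite{GP}. For $K=1$ and $n\ge3$ there are very few. For $0\le p\le n-1$, let $\Sigma_p$ be the unit sphere of $\R^{p+1}\subset\R^n$, and let $\Omega_p$ be the component of $\Sp\setminus\Sigma_p$ containing $\infty$. By a theorem of Kimel'fel'd \cite{Ki}, the M\"obius homogeneous domains are the M\"obius images of
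$$\Sp,\quad \R^n,\quad \Omega_0,\ \ldots,\ \Omega_{n-1}.$$

Gehring and Palka asked whether a gap separates the conformally homogeneous plane domains from the others. Bonfert-Taylor, Canary, Martin, Taylor and Wolf \cite{BCMTW} found such a gap when the maps are required to extend quasiconformally to the sphere. Kwakkel and Markovic \cite{KM} then answered the question in full, by studying how short closed geodesics cross. For complete hyperbolic manifolds of dimension $n\ge3$, a gap was proved in \cite{BCMT} from a rigidity theorem and a displacement estimate of Teichm\"uller type. See \cite{BCT} for a survey. Neither method applies to domains in space, and we know of no earlier gap theorem for them. Our first result provides one. Boundaries are always taken in $\Sp$.

\begin{thm}\label{thm-1}
For each $n\ge3$ there is a number $K_0=K_0(n)>1$ with the following property. Suppose that
\begin{enumerate}
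\item $D\subset\Sp$ is a domain with at least two boundary points,
\item $D$ is $K$-quasiconformally homogeneous, where $1<K\le K_0$.
\end{enumerate}
Then there are $p\in\{0,\dots,n-1\}$ and a homeomorphism $F:\Sp\to\Sp$ with $F(\Omega_p)=D$.
\end{thm}

\begin{rem}
Thus $\partial D$ is an unknotted topological $p$-sphere. A domain whose boundary is a Cantor set, a knot, a carpet or a wild sphere needs dilatation greater than $K_0$. The gap has to be formulated in topological terms. Indeed, a $K$-quasiconformal image of $\Omega_p$ is $K^2$-quasiconformally homogeneous, and for $p\ge1$ it need not be round.
\end{rem}

The second result measures the distance from $D$ to its model. With $d_H$ the Euclidean Hausdorff distance, put
$$\beta_p(D,x)=\inf\big\{d_H(m(\partial D),\Sigma_p)\;\big|\; m \text{ is M\"obius},\ m(x)=\infty\big\},$$
and $\beta_p(D)=\sup_{x\in D}\beta_p(D,x)$. This number is M\"obius invariant.

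\begin{thm}\label{thm-2}
For each $n\ge3$ there is a constant $C=C(n)$ such that, if $D$, $K$ and $p$ are as in Theorem \ref{thm-1}, then
$$\beta_p(D)\le C(K-1).$$
\end{thm}

We give two applications, for which $K_0$ may have to be decreased.

\begin{cor}\label{cor-1}
In Theorem \ref{thm-1} one can choose $F$ so that $F$ and $F^{-1}$ are H\"older continuous in the chordal metric with exponent $1-C(K-1)$. Moreover,
$$p\le \dim_H\partial D\le p+C(K-1)^2.$$
Here $C=C(n)$.
\end{cor}

The second application places these domains in the setting of \cite{ZR}. We write $k_D$ for the quasihyperbolic metric.

\begin{cor}\label{cor-2}
Let $n\ge3$, and let $D\subsetneq\R^n$ be $K_0$-quasiconformally homogeneous. Then $D$ is uniform and Gromov hyperbolic, with constants depending only on $n$. If $\partial D$ has more than two points, then every $K'$-quasiconformal self-map $f$ of $D$ with identity boundary values satisfies
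$$k_D(x,f(x))\le M(n,K')\quad\text{for all }x\in D.$$
\end{cor}

The next examples show that $F$ cannot be taken quasiconformal, and that the orders $K-1$ in Theorem \ref{thm-2} and $(K-1)^2$ in the dimension estimate are optimal. They are a quantitative form of Tukia's construction \cite{Tu}, whose small dilatation version is due to McKemie \cite{Mc}.

\begin{thm}\label{thm-3}
Let $n\ge3$. There is $C=C(n)$ such that for all small $\theta>0$ some domain $D_\theta\subset\R^n$ has the following properties:
\begin{enumerate}
\item $D_\theta$ is $(1+C\theta)$-quasiconformally homogeneous,
\item $\dim_H\partial D_\theta\ge n-1+\theta^2/C$ and $\beta_{n-1}(D_\theta)\ge\theta/C$,
\item no quasiconformal self-map of $\Sp$ takes $D_\theta$ onto a round ball.
\end{enumerate}
\end{thm}

\begin{rem}
As in \cite{BCMT,BCMTW}, the proof starts from a geometric limit, which is conformally homogeneous. When this limit is a ball, it does not rule out small passages leading to other parts of the domain. We exclude them by a convexity inequality along geodesics, in the spirit of Nehari's univalence criterion and its generalization in \cite{OS}. The linear estimate comes from a second limit, in which the deviation from a round sphere is magnified and turns out to be invariant under a transitive M\"obius group.

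The constants $K_0$ and $C$ are not explicit. We also do not treat the gap problem for Riemann surfaces of positive genus \cite[Question 1]{BCT}, where Liouville's theorem is unavailable.
\end{rem}

Section \ref{sec-2} collects the tools. Theorems \ref{thm-1} and \ref{thm-2} are proved in Sections \ref{sec-3} and \ref{sec-4}. Section \ref{sec-5} contains the proofs of the corollaries and of Theorem \ref{thm-3}.

\section{Preliminaries and auxiliary results}\label{sec-2}

\subsection{Notation}
Throughout, $n\ge3$, and $C$ denotes constants that depend only on $n$ unless stated otherwise. M\"obius maps may reverse orientation. We identify $\Sp$ with the unit sphere of $\R^{n+1}$ by stereographic projection, and write $q$ for the chordal metric. Under this identification $\Omega_{n-1}$ is the hemisphere $\{x_{n+1}>0\}$ with pole $\infty$. Convergence of closed sets is Hausdorff convergence in $q$.

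We use the maximal dilatation of \cite{Va}. A map that is $K$-quasiconformal in the metric sense of \cite{ZR} has maximal dilatation at most $K^{n-1}$, so this choice affects only the constants.

\subsection{Quasiconformal maps}
Suppose that $f_j$ are $K_j$-quasiconformal in a domain, that $K_j\to1$, and that each $f_j$ omits two points whose chordal distance is bounded below. Then a subsequence converges locally uniformly, either to a constant or to a $1$-quasiconformal map \cite[Sections 19--21 and 37]{Va}. In the second case the limit is M\"obius, by the Liouville theorem of Gehring \cite{Ge} and Reshetnyak.

\begin{lem}\label{lem-lim}
Let $D_j$ and $D_j'$ be domains whose complements converge to sets $E$ and $E'$, each with at least two points. Let $\Omega\ni x$ and $\Omega'\ni x'$ be components of $\Sp\setminus E$ and $\Sp\setminus E'$. If $f_j:D_j\to D_j'$ are $K_j$-quasiconformal homeomorphisms with $K_j\to1$ and $f_j(x)=x'$, then a subsequence converges locally uniformly in $\Omega$ to a M\"obius map $f$ with $f(\Omega)=\Omega'$.
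\end{lem}

\begin{proof}
Each compact subset of $\Omega$ lies in $D_j$ for large $j$, and similarly for $\Omega'$. So we may assume that $f_j\to f$ in $\Omega$ and $f_j^{-1}\to g$ in $\Omega'$. Near $x$ we have $g\circ f=\id$. Hence $f$ and $g$ are M\"obius and inverse to each other.

If $B\subset\Omega$ is a closed ball centered at $z$, then a fixed neighborhood of $f(z)$ lies in $f_j(B)\subset D_j'$ for all large $j$. Thus $f(z)\notin E'$. It follows that $f(\Omega)\subset\Omega'$, and by symmetry $g(\Omega')\subset\Omega$.
\end{proof}

A bounded domain $U\subset\R^n$ is \emph{$A$-John} if each of its points can be joined to a fixed center by a curve $\gamma$, parametrized by arclength, with $\dist(\gamma(t),\partial U)\ge t/A$. We need Reshetnyak's stability theorem. See also \cite{Zh} for a recent account.

\begin{thm}[{\cite[Chapter 4]{Re}}]\label{thm-R}
There are $\varepsilon_0,C>0$, depending only on $n$ and $A$, with the following property. If $U$ is $A$-John and $f:U\to\Sp$ is a $K$-quasiconformal embedding with $K\le1+\varepsilon_0$, then some M\"obius map $h$ satisfies
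$$|h(f(z))-z|\le C(K-1)\diam U\quad\text{for all } z\in U.$$
\end{thm}

\subsection{M\"obius homogeneous domains}
Part (a) of the next lemma is Kimel'fel'd's theorem. We include a proof because part (b) is needed in Section \ref{sec-4}.

\begin{lem}\label{lem-hom}
Let $G$ be a closed group of M\"obius maps that preserves a domain $\Omega$ and acts transitively on it. Assume that $\partial\Omega$ has at least two points. After a M\"obius change of coordinates, the following hold for some $0\le p\le n-1$:
\begin{enumerate}
\item[(a)] $\partial\Omega=\R^p\cup\{\infty\}$;
\item[(b)] $G$ contains all translations by vectors of $\R^p$, and a map $x\mapsto\lambda Ox$ with $0<\lambda<1$ and $O$ orthogonal.
\end{enumerate}
\end{lem}

\begin{proof}
The identity component of the Lie group $G$ is also transitive, so we may assume that $G$ is connected. Recall that a divergent sequence of M\"obius maps has a subsequence with an attracting point $a$ and a repelling point $a'$. This means that $g_j\to a$ locally uniformly off $a'$, and $g_j^{-1}\to a'$ locally uniformly off $a$. Both points lie in every closed invariant set with at least two points.

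Fix $x_0\in\Omega$. Given $a\in\partial\Omega$, choose $g_j\in G$ with $g_j(x_0)\to a$. This sequence diverges. The repelling point of a subsequence lies in $\partial\Omega$ and so differs from $x_0$. Hence $a$ is the attracting point. We conclude that
\begin{equation}\label{eq-min}
\text{every closed $G$-invariant set with at least two points contains }\partial\Omega.
\end{equation}

Take such sequences $g_j$ and $h_j$ for two different points $a,b\in\partial\Omega$, with repelling points $a'$ and $b'$. For large $j$, a small closed ball is mapped into its own interior by $g_j$ if $a\ne a'$, by $h_j$ if $b\ne b'$, and by $g_jh_j$ otherwise. So $G$ contains a loxodromic element. We may assume that it is $g(x)=\lambda Ox$ with $0<\lambda<1$. Then $0,\infty\in\partial\Omega$.

The Lie algebra $\mathfrak g$ of $G$ consists of vector fields
\begin{equation}\label{eq-field}
v+Ax+X_w(x),\qquad X_w(x)=2\langle w,x\rangle x-|x|^2w,
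\end{equation}
where $A$ is a scalar plus a skew-symmetric matrix. The map $g$ acts on the three terms by orthogonal maps multiplied by $\lambda$, $1$ and $\lambda^{-1}$. Since $\mathfrak g$ is invariant, it contains each of the three terms of each of its elements.

Let $T=\{v\mid v\in\mathfrak g\}$ and $T'=\{w\mid X_w\in\mathfrak g\}$. Inversion in the unit sphere exchanges $T$ and $T'$. Using it, and replacing $g$ by $g^{-1}$, we may assume that $T\ne0$ or $T=T'=0$. For $v\in T$ and $w\in T'$ we have
$$[v,[v,X_w]]=4\langle w,v\rangle v-2|v|^2w\in T,$$
so $T'\subset T$. Also $[v,Ax]=Av\in T$ whenever $Ax\in\mathfrak g$. Thus every field in $\mathfrak g$ is tangent to $T\cup\{\infty\}$, and this set is $G$-invariant. By \eqref{eq-min} it contains $\partial\Omega$. It is also contained in $\partial\Omega$, since the translations by $T$ belong to $G$. A rotation takes $T$ to $\R^p$.
\end{proof}

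\subsection{Ferrand's metric}
For a closed set $E$ with at least two points, put
$$w_E(x)=\sup_{a,b\in E}\frac{q(a,b)}{q(x,a)\,q(x,b)}.$$
If $D=\Sp\setminus E$ is a domain, then integrating $w_E$ against chordal length gives Ferrand's metric $\sigma_D$ \cite{Fe}. It is M\"obius invariant. Its density with respect to Euclidean length is given by the same formula with Euclidean distances. The triangle inequality gives
\begin{equation}\label{eq-w}
\frac{\diam_q E}{4\,q(x,E)}\le w_E(x)\le\frac{2}{q(x,E)},
\end{equation}
so $(D,\sigma_D)$ is proper and geodesic.

If $E_j\to E$, then $w_{E_j}\to w_E$ locally uniformly off $E$. After sending $x$ to $\infty$, the density at $x$ is proportional to the Euclidean diameter of $E$. Consequently, if $\Sigma_{n-1}\subset E\subset\Sp\setminus\Omega_{n-1}$, then in $\Omega_{n-1}$ the function $w_E$ is the hyperbolic density $1/x_{n+1}$.

\section{Proof of Theorem \ref{thm-1}}\label{sec-3}

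We first show that $\beta_p(D)$ is small for some $p$, and then construct $F$ from this information alone.

\subsection{The boundary is nearly round}

\begin{prop}\label{prop-round}
For every $\beta>0$ there is $K=K(n,\beta)>1$ such that every $K$-quasiconformally homogeneous domain with at least two boundary points satisfies $\beta_p(D)<\beta$ for some $p$.
\end{prop}

\begin{proof}
Let $D_j$ be $K_j$-quasiconformally homogeneous domains of this kind, with $K_j\to1$. It suffices to find $p$ and a subsequence along which $\beta_p(D_j)\to0$.

\emph{Step 1: the limit domain.} Given $x_j\in D_j$, choose M\"obius maps $m_j$ with $m_j(x_j)=\infty$ such that the complement of $m_j(D_j)$ contains $0$ and has Euclidean diameter $1$. Along a subsequence these complements converge to a set $E$. Let $\Omega$ be the component of $\Sp\setminus E$ containing $\infty$. Two points realizing the diameter of $E$ lie in $\partial\Omega$.

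By Lemma \ref{lem-lim}, the M\"obius group of $\Omega$ is transitive. By Lemma \ref{lem-hom}, we may modify the $m_j$ by a fixed similarity so that $\Omega=\Omega_p$ for some $p$. Fix this subsequence and this $p$.

Any other choice of base points gives a M\"obius equivalent limit. This follows from Lemma \ref{lem-lim}, applied to maps that take the old base points to the new ones. Therefore:

\smallskip
\noindent$(*)$ For any choice of points $x_j\in D_j$, every subsequence has a further subsequence for which there are M\"obius maps $m_j$ with $m_j(x_j)=\infty$ such that the complements of $m_j(D_j)$ converge to a set $E$ with $\Sigma_p\subset E\subset\Sp\setminus\Omega_p$.
\smallskip

It remains to prove that $m_j(\partial D_j)\to\Sigma_p$ in the situation of $(*)$. Replace $D_j$ by $m_j(D_j)$, and let $E_j$ be its complement. Each point of $\Sigma_p$ is a limit of points of $D_j$ and of points of $E_j$, hence of points of $\partial D_j$. Each limit of points of $\partial D_j$ lies in $E$. If $p\le n-2$, then $E=\Sigma_p$ and we are done. If $p=n-1$, we must still show that every limit of points of $D_j$ lies in the closed hemisphere $\overline{\Omega_{n-1}}$.

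\emph{Step 2: convexity along geodesics.} Let $p=n-1$ and write $w_j=w_{E_j}$.

\begin{cl}\label{cl-1}
For all large $j$, every unit speed $\sigma_{D_j}$-geodesic $\gamma:[-2,2]\to D_j$ satisfies
$$w_j(\gamma(-2))+w_j(\gamma(2))\ge 3\,w_j(\gamma(0)).$$
\end{cl}

Suppose that geodesics $\gamma_j$ violate this along a subsequence. Apply $(*)$ to the points $\gamma_j(0)$, obtaining maps $\mu_j$. The Ferrand densities $\widetilde w_j$ of $\mu_j(D_j)$ converge to $1/x_{n+1}$ locally uniformly in the hemisphere. After passing to a subsequence and rotating, the geodesics $\widetilde\gamma_j=\mu_j\circ\gamma_j$ therefore converge to the hyperbolic geodesic
$$\widetilde\gamma(s)=(\tanh s,0,\dots,0,1/\cosh s).$$
The reciprocal of the conformal factor of $\mu_j^{-1}$ on the unit sphere of $\R^{n+1}$ has the form $c_j(1+\langle b_j,x\rangle)$, with $c_j>0$ and $|b_j|<1$. We may assume that $b_j\to b$. By M\"obius invariance,
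$$\frac{w_j(\gamma_j(s))}{c_j}=\widetilde w_j(\widetilde\gamma_j(s))\big(1+\langle b_j,\widetilde\gamma_j(s)\rangle\big)\longrightarrow \cosh s+b^{1}\sinh s+b^{n+1},$$
where $b^i$ are the coordinates of $b$. But $2\cosh2+2b^{n+1}>3(1+b^{n+1})$, because $|b|\le1$ and $\cosh 2>2$. This contradiction proves the claim.

\emph{Step 3: there are no passages.} Let $y\in D_j$, and let $\gamma:[0,L]\to D_j$ be a unit speed geodesic from $\infty$ to $y$. Put $h_i=w_j(\gamma(2i))$ for $2i\le L$. As $j\to\infty$ we have $h_0\to1$ and $h_1\to\cosh2$, uniformly in $y$. So $h_1\ge h_0\ge1/2$ for large $j$. Claim \ref{cl-1} then gives, by induction,
$$h_{i+1}\ge3h_i-h_{i-1}\ge2h_i.$$

For large $j$ we have $\diam_qE_j\ge1$. By \eqref{eq-w}, the chordal speed of $\gamma$ is then at most $4q(\gamma(s),E_j)$. In particular, $\log q(\gamma(s),E_j)$ is $4$-Lipschitz in $s$. Since $q(\gamma(2i),E_j)\le2/h_i$, the chordal speed of $\gamma$ at time $s$ is at most $C2^{-s/2}$.

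Hence, for every $T>0$, the point $y$ is within chordal distance $C2^{-T/2}$ of $\gamma(\min\{T,L\})$. For fixed $T$ and large $j$, independently of $y$, the latter point lies in $\Omega_{n-1}$. Since $T$ is arbitrary, every limit of points of $D_j$ lies in $\overline{\Omega_{n-1}}$.
\end{proof}

\subsection{Approximating planes}
Suppose that $\beta_p(D)<\beta$, and write $Z=\partial D$. After a M\"obius map that sends any prescribed point of $D$ to $\infty$, we have
$$\infty\in D,\qquad d_H(Z,\Sigma_p)<\beta.$$
We then say that $D$ is in \emph{standard position}, and we put $d(x)=\dist(x,Z)$. Two sets are \emph{$\delta$-close in $B(a,r)$} if each point of either set in this ball is within $\delta r$ of the other set. Let $\tau=10^{-5}$.

\begin{lem}\label{lem-flat}
Let $\beta_p(D)<\beta\le\tau/10$, with $D$ in standard position.
\begin{enumerate}
\item[(a)] If $x\in D$ and $d(x)\le\tau$, there is a curve $\gamma:[0,L]\to D$, parametrized by arclength, with $\gamma(0)=x$, $\tau<d(\gamma(L))\le2\tau$ and $d(\gamma(t))\ge\frac12(d(x)+t)$.
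\item[(b)] If $a\in Z$ and $0<r\le\tau/2$, there is a $p$-plane $P(a,r)$ that is $C(\beta+r)$-close to $Z$ in $B(a,r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in D$ with $d=d(x)\le\tau$, and put $\iota(z)=d\,(z-x)/|z-x|^2$. The set $\iota(Z)$ lies in the closed unit ball. Since $\diam Z\ge1$, it contains a point of modulus at most $2d$.

As $\beta_p(D,x)<\beta$, there is a round $p$-sphere $S$, of some radius $\rho$, with $d_H(\iota(Z),S)<\beta\rho$. Comparing diameters gives $\rho\le2$. So a translate $S'$ of $S$ passes through $0$ and satisfies $d_H(\iota(Z),S')\le4(\beta+d)$. The set $P_x=\iota^{-1}(S'\setminus\{0\})$ is a $p$-plane. From the identity
$$|\iota^{-1}(w)-\iota^{-1}(w')|=\frac{d\,|w-w'|}{|w||w'|}$$
we see that, in $B(x,10d)$, each of $Z$ and $P_x$ lies within distance
\begin{equation}\label{eq-plane}
800(\beta+d)d\le d/100
\end{equation}
of the other.

In particular, $\dist(x,P_x)\ge0.99d$. Move from $x$ perpendicularly away from $P_x$ along a segment of length $d$, ending at $x'$. After a distance $s$, the distance to $Z$ is at least $0.98d+s$. So the segment lies in $D$, and $1.98d\le d(x')\le2d$.

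Repeat this step, producing points $x_0=x,x_1,\dots$, until $d(x_i)>\tau$. If $t_i$ is the length of the path from $x_0$ to $x_i$, then $d(x_i)\ge d(x)+0.98t_i$. This proves (a).

For (b), start the construction at a point $x\in D\cap B(a,r)$, and take the first $x_i$ with $d(x_i)\ge r$. Then $d(x_i)\le2r\le\tau$ and $|x_i-x|\le2d(x_i)$. Hence $B(a,r)\subset B(x_i,4d(x_i))$, and \eqref{eq-plane} shows that $P_{x_i}$ is as required.
\end{proof}

\subsection{The homeomorphism}
The following is a version of Reifenberg's theorem \cite{Rei}; compare \cite{DT}. We need a homeomorphism of the whole sphere, so we give the proof. The use of a smoothed distance function is a known device, see \cite{Na}.

\begin{prop}\label{prop-reif}
There is $\beta_0=\beta_0(n)\in(0,\tau/10]$ with the following property. If $\beta_p(D)<\beta\le\beta_0$ and $D$ is in standard position, then there is a homeomorphism $F$ of $\Sp$ such that:
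\begin{enumerate}
\item $F(\Sigma_p)=Z$ and $F(\Omega_p)=D$;
\item $|F(x)-x|\le\tau/2$ on $\R^n$, and $F(x)=x$ if $\dist(x,\Sigma_p)\ge\tau/2$;
\item $F$ and $F^{-1}$ are H\"older continuous with exponent $1-C\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r_0\le\tau/200$ be a small constant depending on $n$. The constants $C$ below do not depend on $r_0$. Put
$$\beta_0=r_0^2,\qquad r_j=2^{-j}r_0,\qquad \delta_j=\beta+r_j.$$

We first construct compact smooth $p$-manifolds $M_j$ with $d_H(M_j,Z)\le C\delta_jr_j$ and the following property. For each $a\in Z$, the manifold $M_j$ coincides in $B(a,20r_j)$ with the graph, over $P=P(a,100r_j)$, of a function $\psi$ satisfying
\begin{equation}\label{eq-graph}
|D^i\psi|\le C\delta_jr_j^{1-i},\qquad i=0,1,2.
\end{equation}
For $j=0$ we take $M_0=\Sigma_p$. This works because $\Sigma_p$ has curvature $1$ and lies within $r_0^2$ of $Z$.

For $j\ge1$, let $u$ be the convolution of $d^2$ with a standard radial mollifier of radius $r_j$. By Lemma \ref{lem-flat}(b),
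$$|d^2-\dist(\cdot,P)^2|\le C\delta_jr_j^2\quad\text{in }B(a,41r_j).$$
Mollification changes $\dist(\cdot,P)^2$ only by a constant. So in $B(a,40r_j)$,
$$\big|D^i\big(u-\dist(\cdot,P)^2\big)\big|\le C\delta_jr_j^{2-i},\qquad1\le i\le4.$$
Thus the Hessian of $u$ has $p$ eigenvalues near $0$ and $n-p$ eigenvalues near $2$. Let $\Pi(x)$ be the orthogonal projection onto the sum of the eigenspaces of the second group. It depends smoothly on $x$. Define
$$M_j=\{x\mid d(x)<r_j,\ \Pi(x)\nabla u(x)=0\}.$$

Let $\Pi_P$ be the projection onto the normal space of $P$. In $B(a,40r_j)$, the defining equation is equivalent to $\frac12\Pi_P\Pi\nabla u=0$. The left side differs from $x\mapsto\Pi_P(x-x_P)$, where $x_P\in P$, by a map that obeys the bounds \eqref{eq-graph}. The implicit function theorem now gives the required properties of $M_j$.

The planes $P(a,100r_j)$ and $P(a,50r_j)$ are $C\delta_j$-close in $B(a,40r_j)$. So near $a$ both $M_j$ and $M_{j+1}$ are graphs over the same plane, with the bounds \eqref{eq-graph}. Therefore the nearest point projection $\pi_j$ onto $M_j$ is defined and locally $2$-Lipschitz in the $r_j$-neighborhood of $M_j$. Moreover,
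$$M_{j+1}=\{\xi+\nu_j(\xi)\mid\xi\in M_j\}$$
for a normal field $\nu_j$ with $|\nu_j|\le C\delta_jr_j$ and $|D\nu_j|\le C\delta_j$. In that neighborhood put
$$\phi_j(x)=x+\Big(1-\frac{\dist(x,M_j)}{r_j}\Big)\nu_j(\pi_j(x)),$$
and let $\phi_j(x)=x$ elsewhere. Then $\phi_j-\id$ is $C\delta_j$-Lipschitz and bounded by $C\delta_jr_j$, and $\phi_j(M_j)=M_{j+1}$.

For small $r_0$, the maps $F_j=\phi_{j-1}\circ\cdots\circ\phi_0$ converge uniformly to a map $F$ with $|F-F_j|\le r_j/10$. This map satisfies (2), and $F(\Sigma_p)=Z$.

Let $x\ne y$ and $t_j=|F_j(x)-F_j(y)|$, so that $t_0=|x-y|$. Then
$$|\log(t_{j+1}/t_j)|\le C\delta_j\le\log(3/2).$$
If $t_0\ge r_0$, then $|F(x)-F(y)|$ is comparable to $t_0$. Otherwise there is a first $j$ with $t_j\ge r_j$. For this $j$ we have $t_j\le3r_j$, so $|F(x)-F(y)|$ is comparable to $r_j$. Also
$$|\log(t_j/t_0)|\le C\sum_{i<j}\delta_i\le C(1+\beta j).$$
Hence $C^{-1}r_j^{1+C\beta}\le|x-y|\le Cr_j^{1-C\beta}$. This shows that $F$ is injective and gives (3). By invariance of domain, $F$ is a homeomorphism of $\Sp$.

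Finally, $D$ is the component of $\Sp\setminus Z$ containing $\infty$, so $D=F(\Omega_p)$.
\end{proof}

\subsection{Conclusion of the proof}
Let $K_0$ be the number that Proposition \ref{prop-round} provides for $\beta=\beta_0$. Theorem \ref{thm-1} then follows from Proposition \ref{prop-reif}. \qed

\medskip
We record two consequences, for $D$ in standard position with $\beta\le\beta_0$. First, outside the $\tau/2$-neighborhood of $\Sigma_p$, the domains $D$ and $\Omega_p$ coincide. Together with Lemma \ref{lem-flat}(a), this shows that
\begin{equation}\label{eq-john}
D\cap B(0,3)\ \text{ is $A$-John, with } A=A(n).
\end{equation}
Second, the nearest point projection $\pi$ onto $\Sigma_p$ maps $Z$ onto $\Sigma_p$, because $\pi\circ F|_{\Sigma_p}$ is homotopic to the identity.

\section{Proof of Theorem \ref{thm-2}}\label{sec-4}

Suppose that the theorem fails. Then there are a fixed $p$, domains $D_j$ as in Theorem \ref{thm-1} with $K=1+\varepsilon_j$ and $\beta_p(D_j)<\beta_0$, and points $x_j\in D_j$, such that
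$$b_j:=\beta_p(D_j,x_j)>j\varepsilon_j.$$
In particular $\varepsilon_j\to0$. The index $p$ is determined by the topology of $Z_j=\partial D_j$, so Propositions \ref{prop-round} and \ref{prop-reif} give $b_j\to0$. If $p=0$, then $Z_j$ consists of two points and $b_j=0$. Hence $p\ge1$.

Write $\Sigma=\Sigma_p$, and normalize so that $x_j=\infty$ and $d_H(Z_j,\Sigma)\le2b_j$. We may assume that the complements of the $D_j$ converge. The limit has $\Omega_p$ as a complementary component.

\subsection{Magnifying the deviation}
Let $N$ be the normal bundle of $\Sigma$. For a set $Y$ near $\Sigma$, define
$$S_j(Y)=\Big\{\Big(\pi(z),\frac{z-\pi(z)}{b_j}\Big)\;\Big|\;z\in Y\Big\}\subset N.$$
Along a subsequence, $S_j(Z_j)$ converges to a compact set $W\subset N$ that meets every fiber.

Let $G_p$ be the M\"obius group of $\Omega_p$. It acts on $N$ by derivatives. For a M\"obius vector field $X$, let $X^\perp$ be its normal component along $\Sigma$. These sections form a finite-dimensional $G_p$-invariant space $V$, and $X^\perp=0$ exactly when $X$ is in the Lie algebra of $G_p$. Put
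$$G=\{g\in G_p\mid g_*W+v=W\text{ for some }v\in V\}.$$
This is a subgroup of $G_p$. It is closed, because the sections $v$ stay bounded when $g$ does.

\begin{lem}\label{lem-trans}
The group $G$ is transitive on $\Omega_p$.
\end{lem}

\begin{proof}
Let $y\in\Omega_p$. For large $j$ there is a $(1+\varepsilon_j)$-quasiconformal homeomorphism $f_j:D_j\to D_j$ with $f_j(\infty)=y$. By Lemma \ref{lem-lim}, we may assume that $f_j\to f\in G_p$, where $f(\infty)=y$.

By \eqref{eq-john} and Theorem \ref{thm-R}, there are M\"obius maps $h_j$ with
$$|h_j(f_j(z))-z|\le C\varepsilon_j\quad\text{for }z\in D_j\cap B(0,3).$$
It follows that $h_j\to g:=f^{-1}$. Since $f_j$ is a homeomorphism of $D_j$, a sequence tends to $Z_j$ if and only if its image does. Letting $z$ tend to the boundary, we obtain
\begin{equation}\label{eq-inv}
d_H(h_j(Z_j),Z_j)\le C\varepsilon_j=o(b_j).
\end{equation}
Consequently $d_H(h_j(\Sigma),\Sigma)=O(b_j)$.

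Fix a linear complement $\mathfrak p$ to the Lie algebra of $G_p$. For large $j$ we can write $h_j=\exp(Y_j)\,g_j$, where $g_j\in G_p$, $g_j\to g$, $Y_j\in\mathfrak p$ and $Y_j\to0$. The map $Y\mapsto Y^\perp$ is injective on $\mathfrak p$. So $|Y_j|$ is bounded by a constant times $d_H(h_j(\Sigma),\Sigma)$, and we may assume that $Y_j/b_j\to X$.

For $\xi\in\Sigma$ and a bounded normal vector $\nu$ at $\xi$, Taylor's formula gives
$$h_j(\xi+b_j\nu)=g_j(\xi)+b_j\big(Dg(\xi)\nu+X(g(\xi))\big)+o(b_j).$$
Hence $S_j(h_j(Z_j))\to g_*W+X^\perp$. By \eqref{eq-inv}, the same sets converge to $W$. Thus $g\in G$, and $g(y)=\infty$.
\end{proof}

\subsection{Invariant deviations are trivial}

\begin{lem}\label{lem-triv}
The set $W$ is the graph of a section in $V$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-hom} to $G$, and transport $N$, $V$ and $W$ by the change of coordinates. Now $\Sigma=\R^p\cup\{\infty\}$, and $G$ contains the translations by $\R^p$ and a map $g(x)=\lambda Ox$ with $0<\lambda<1$. Over $\R^p$, the bundle $N$ is $\R^p\times\R^{n-p}$. By \eqref{eq-field}, $V$ consists of the functions
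$$x\mapsto a+Lx+|x|^2c,\qquad a,c\in\R^{n-p},\quad L:\R^p\to\R^{n-p}\text{ linear}.$$

Adding a section does not change the diameters of the fibers of $W$. By translation invariance, all fibers over $\R^p$ have the same diameter. The map $g$ multiplies this diameter by $\lambda$, so it is zero. The fiber over the repelling fixed point $\infty$ is a single point for the same reason. Since $W$ is compact, it is the graph of a continuous section $u$.

For every $b\in\R^p$ we have $u(\cdot+b)-u\in V$. Averaging over $b$ against a mollifier $\varphi$ gives $u*\varphi-u\in V$. Therefore $u$ is smooth on $\R^p$. Let $u_0$ be $u$ minus its affine Taylor polynomial at $0$, so that $u_0(x)=O(|x|^2)$. The functions
$$u_i(x)=\lambda^{-i}O^{-i}u_0(\lambda^iO^ix)$$
tend to $0$ locally uniformly. Because $g\in G$, each of them differs from $u$ by an element of $V$. The space $V$ is finite-dimensional, hence closed under locally uniform limits. So $u\in V$.
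\end{proof}

\subsection{Conclusion of the proof}
Return to the original coordinates, and let $W$ be the graph of $X^\perp$. Since $G_p$ is transitive on $\Omega_p$, we may subtract from $X$ a field in the Lie algebra of $G_p$ and so assume that $X$ vanishes at $\infty$. Then the maps $s_j=\exp(-b_jX)$ fix $\infty$, and $S_j(s_j(Z_j))$ converges to the zero section. So $s_j(Z_j)$ lies within $o(b_j)$ of $\Sigma$.

By the last observation of Section \ref{sec-3}, $\pi$ maps $s_j(Z_j)$ onto $\Sigma$. Hence
$$d_H(s_j(Z_j),\Sigma)=o(b_j).$$
This contradicts $b_j=\beta_p(D_j,\infty)$. \qed

\section{Proofs of Corollaries \ref{cor-1} and \ref{cor-2} and of Theorem \ref{thm-3}}\label{sec-5}

\subsection{Proof of Corollary \ref{cor-1}}
By Theorem \ref{thm-2}, once $K_0$ is small enough we may take $\beta=C(K-1)$ in Lemma \ref{lem-flat} and Proposition \ref{prop-reif}. This gives the H\"older exponent. The lower bound for the dimension holds because $\partial D$ is a topological $p$-sphere.

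For the upper bound we use a theorem of Mattila and Vuorinen \cite{MV}. Suppose that $\delta\le\delta(n)$, and that for all points $a$ of a compact set $Z\subset\R^n$ and all small $r$, the set $Z\cap B(a,r)$ lies within $\delta r$ of a $p$-plane through $a$. Then $\dim_HZ\le p+C\delta^2$. Lemma \ref{lem-flat}(b), used for $r\le\beta$, gives this condition with $\delta=C\beta$. Thus, when $\beta_p(D)$ is small,
\begin{equation}\label{eq-dim}
\dim_H\partial D\le p+C\beta_p(D)^2,
\end{equation}
and Theorem \ref{thm-2} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor-2}}
Let $x\ne y$ be points of $D$, and put
$$r=\frac{|x-y|}{\min\{\dist(x,\partial D),\dist(y,\partial D)\}}.$$
Choose a M\"obius map $m$ with $m(x)=\infty$ that puts $D$ in standard position, and let $d$ denote the distance to $m(\partial D)$. The Euclidean density of $\sigma_{m(D)}$ is at most $\min\{2/d,3/d^2\}$. By Proposition \ref{prop-reif}(2), the points of $m(D)$ with $d>\tau$ are therefore within $\sigma_{m(D)}$-distance $C$ of $\infty$. Lemma \ref{lem-flat}(a) then gives
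$$\sigma_D(x,y)\le C\log\Big(1+\frac1{d(m(y))}\Big)+C.$$

Choose $b\in\partial D$ with $m(b)$ nearest to $m(y)$, and $a\in\partial D$ with $|m(a)-m(b)|\ge1/2$. By the invariance of cross ratios and the triangle inequality,
$$\frac1{2\,d(m(y))}\le\frac{|m(a)-m(b)|}{|m(y)-m(b)|}=\frac{|a-b||x-y|}{|x-a||y-b|}\le2r+r^2.$$
Since $\infty\notin D$, we have $k_D\le\sigma_D$. Hence
$$k_D(x,y)\le C\log(1+r)+C.$$
So $D$ is uniform by \cite{GO}, and Gromov hyperbolic by \cite[Theorem 3.6]{BHK}, with constants depending only on $n$.

If $\partial D$ has more than two points, then $p\ge1$. The boundary is then connected, and hence uniformly perfect with an absolute constant. The displacement bound follows from \cite[Corollary 1.1]{ZR}. \qed

\subsection{Proof of Theorem \ref{thm-3}}
Define $\alpha<1$ by $4^{-\alpha}=1/(2+2\cos\theta)$. Then $1-\alpha$ is comparable to $\theta^2$. Let $\gamma:[0,1]\to\mathbb C$ be the Koch curve from $0$ to $1$ whose generator has four equal segments with directions $0,\theta,-\theta,0$. Extend it to $\R$ by $\gamma(4s)=4^\alpha\gamma(s)$ and $\gamma(-s)=-\gamma(s)$.

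For $j\in\mathbb Z$, the polygon that interpolates $\gamma$ on $4^{-j}\mathbb Z$ has speed $4^{j(1-\alpha)}$. It turns by at most $2\theta$ at each vertex, and it lies within $C\theta4^{-j\alpha}$ of $\gamma$ at each parameter. So for all $x\in\R$ and $y>0$ there is a complex affine map $A$ with
\begin{equation}\label{eq-koch}
|A'|=y^{\alpha-1},\qquad|\gamma-A|\le C\theta y^\alpha\ \text{ on }[x-10y,x+10y].
\end{equation}
In particular, $|\gamma(s)-\gamma(t)|$ is comparable to $|s-t|^\alpha$.

Extend $\gamma$ to the plane by the Beurling--Ahlfors type formula
$$h(x+iy)=\int_{-1}^1\gamma(x+ty)\Big(\frac12+i\operatorname{sgn}t\Big)\,dt.$$
This formula reproduces complex affine maps, and $h$ is $C^1$ off the real axis. By \eqref{eq-koch}, on the square $\{x'+iy'\mid|x'-x|\le5y,\ |y'|\le5y\}$ we have
$$|h-A|\le C\theta y^\alpha,\qquad\text{and}\qquad|Dh-DA|\le C\theta y^{\alpha-1}\ \text{ where }|y'|\ge y/2.$$

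Let $z\neq z'$ with $|\operatorname{Im}z|\ge|\operatorname{Im}z'|$. If $|z-z'|\le|\operatorname{Im}z|/2$, the second estimate with $y=|\operatorname{Im}z|$ gives $h(z)\ne h(z')$. Otherwise the first estimate with $y=2|z-z'|$ gives $|h(z)-h(z')|\ge|z-z'|^\alpha/C$. So $h$ is injective and proper, and therefore a homeomorphism of $\mathbb C$.

Let $\mathbb H$ be the upper half-plane, and put $D_\theta=h(\mathbb H)\times\R^{n-2}$. The maps
$$(\zeta,w)\mapsto\big(h(\lambda h^{-1}(\zeta)+b),\ \lambda^\alpha w+c\big),\qquad\lambda>0,\ b\in\R,\ c\in\R^{n-2},$$
act transitively on $D_\theta$. All singular values of their derivatives are $\lambda^\alpha(1+O(\theta))$. This proves (1).

The finite part of the boundary is $Y=\gamma(\R)\times\R^{n-2}$, which has dimension $n-2+1/\alpha$. Together with \eqref{eq-dim}, this proves (2).

Suppose that (3) fails. Then a quasisymmetric map $\Phi$ of $\R^n$ takes $Y$ onto a hyperplane. Let $N$ be a large integer, and let $M$ be the integer part of $N^\alpha$. Divide $\gamma([0,1])\times[0,1]^{n-2}$ into cells $Q$, each the product of an arc $\gamma([i/N,(i+1)/N])$ and a cube of side $1/M$.

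Each cell has diameter at most $C/M$ and contains a ball of $Y$ of radius $1/(CM)$. By quasisymmetry, the sets $\Phi(Q)$ contain disjoint $(n-1)$-dimensional balls with radii comparable to $\diam\Phi(Q)$. So $\sum_Q(\diam\Phi(Q))^{n-1}$ is bounded independently of $N$.

On the other hand, the cells form $NM^{n-3}$ rows of $M$ cells in the direction of the last coordinate. Each row joins two fixed disjoint compact faces, so the sum of $\diam\Phi(Q)$ over a row is bounded below. By H\"older's inequality, there is $c>0$ independent of $N$ with
$$\sum_Q(\diam\Phi(Q))^{n-1}\ge c\,NM^{n-3}M^{2-n}=c\,\frac NM.$$
The right side tends to infinity with $N$, a contradiction. \qed

\end{document}
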